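\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d^K}
\newcommand{\fK}{f^K}
\newcommand{\kde}{\mathrm{kde}}
\newcommand{\Dgm}{\mathrm{Dgm}}
\newcommand{\reach}{\mathrm{reach}}
\newcommand{\HH}{\mathcal{H}}

\title{Short Proofs for Geometric Inference on Kernel Density Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phillips, Wang and Zheng showed that the Gaussian kernel distance is distance-like, that it obeys a reconstruction theorem, and that it is within a constant factor of a power distance on the data and one extra point. We give short, direct proofs of these results. Their extra point is found by searching a multiscale net. We take the densest data point and apply one step of mean shift, which a single Cauchy--Schwarz inequality shows to be enough. The factor drops from $\sqrt{71}$ to $5$, and the running time becomes $O(dn^2)$ for $n$ points in $\R^d$, regardless of how they are spread. We prove reconstruction by interpolating between two smooth functions, without the critical point theory of distance functions.
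\end{abstract}

\section{Introduction}

A few outliers can change the topology of a union of balls around a point cloud, while they barely move a kernel density estimate. This makes the superlevel sets of such an estimate a natural object for topological data analysis. Phillips, Wang and Zheng~\cite{PWZ} studied them as sublevel sets of the \emph{kernel distance}. They proved that their homotopy type is stable and that a weighted Rips filtration approximates their persistent homology. Later work has developed statistical inference~\cite{CFLMRW} and dimension reduction~\cite{BD,DD} in this setting. Our purpose is to simplify the proofs on which it rests.

\subsection{Gaussian Kernels and the Kernel Distance}

All measures below are probability measures on $\R^d$. A point is identified with its Dirac mass, and a finite set $P$ with its uniform measure $\mu_P$. With the kernel $K(p,x)=\sigma^2\exp(-\|p-x\|^2/2\sigma^2)$, define
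\[
\kappa(\mu,\nu)=\iint K(p,q)\,d\mu(p)\,d\nu(q),\qquad
D_K(\mu,\nu)=\sqrt{\kappa(\mu,\mu)+\kappa(\nu,\nu)-2\kappa(\mu,\nu)}.
\]
The \emph{kernel density estimate} is $\kde_\mu(x)=\kappa(\mu,x)$, and the \emph{kernel distance} to $\mu$ is $\dK_\mu(x)=D_K(\mu,x)$. They are related by
\[
\dK_\mu(x)^2=c_\mu^2-2\,\kde_\mu(x),\qquad\text{where } c_\mu=\sqrt{\sigma^2+\kappa(\mu,\mu)}.
\]
Rescaling space by $1/\sigma$ divides both Euclidean and kernel distances by $\sigma$, and all our statements are invariant under this change. So \emph{we take $\sigma=1$ from Section~\ref{sec:like} on, and in the following lift.}

We use the standard Fourier lift of the kernel~\cite{RR,SGFSL}. Let $\omega$ be a standard Gaussian vector in $\R^d$. Let $\HH$ be the space of square-integrable complex functions of $\omega$, with the real inner product $\langle f,g\rangle=\operatorname{Re}\E[f\bar g]$. Put $\phi(x)=e^{i\,\omega\cdot x}$ and $\Phi(\mu)=\int\phi(x)\,d\mu(x)$. Then $\phi(x)$ is a unit vector and
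\[
\langle\phi(p),\phi(x)\rangle=\E\cos(\omega\cdot(p-x))=K(p,x).
\]
Integrating gives
\begin{equation}\label{eq:lift}
\kappa(\mu,\nu)=\langle\Phi(\mu),\Phi(\nu)\rangle,\qquad D_K(\mu,\nu)=\|\Phi(\mu)-\Phi(\nu)\|_\HH .
\end{equation}
In particular $D_K$ obeys the triangle inequality.

\subsection{Reconstruction and Power Distances: A Review}

\paragraph{Reconstruction.}
Following Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}, a function $g\ge0$ on $\R^d$ is \emph{distance-like} when
\begin{itemize}
\item (D1) $g$ is $1$-Lipschitz;
\item (D2) $g(x)^2-\|x\|^2$ is concave;
\item (D3) $g$ is proper, which for $g=\dK_\mu$ means proper as a map into $[0,c_\mu)$.
\end{itemize}
In~\cite{PWZ} these properties are checked for $\dK_\mu$. The isotopy and reconstruction theorems \cite[Theorems 4.1 and 4.2]{PWZ} are then imported from~\cite{CCM}, which extends the sampling theory of~\cite{CCL}. That theory relies on generalized gradients of nonsmooth functions and their flows.

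\paragraph{Power distances.}
Adapting a construction of Buchet et al.~\cite{BCOS}, the paper~\cite{PWZ} associates with a finite set $Q$ the \emph{kernel power distance}
\[
\fK_Q(\mu,x)=\min_{q\in Q}\sqrt{D_K(q,x)^2+\dK_\mu(q)^2}.
\]
Its central estimate \cite[Theorem 3.1]{PWZ} is that, for a set $P$ of $n$ points, one can construct a point $\hat p_+$ with
\begin{equation}\label{eq:old}
\tfrac1{\sqrt2}\,\dK_{\mu_P}(x)\le \fK_{P\cup\{\hat p_+\}}(\mu_P,x)\le\sqrt{71}\,\dK_{\mu_P}(x)\qquad\text{for all }x.
\end{equation}
The difficulty lies in constructing $\hat p_+$, which there minimizes $\dK_{\mu_P}$ up to a factor $3/2$. The minimum is bounded from below in terms of a median radius, and nets are laid over dyadic annuli around each data point \cite[Appendix C.2]{PWZ}. The time is $O(n^2((\sigma/\Lambda_P)^d+\log^{d/2}n+\log\beta_P))$, where $\beta_P$ is the spread of $P$ and $\Lambda_P$ its median concentration. Whether these two parameters can be removed is posed there as an open question. We know of no other proof of~\eqref{eq:old}.

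\paragraph{Mean shift.}
The mean-shift map is due to Fukunaga and Hostetler~\cite{FH}, and it is a familiar heuristic for inverting a kernel lift~\cite{Mika}. Two uses of it are close to ours. Carlsson and Carlsson~\cite{CC} cover the superlevel sets of a Gaussian density estimate by balls centered at mean-shifted points. Lee et al.~\cite{LLMPT} use a mean-shift step in approximating the maximum of $\kde_{\mu_P}$. These results concern the density on a multiplicative scale. They do not directly give a relative bound on $\dK_{\mu_P}$, whose square can be a tiny difference of two large terms.

\subsection{Our Results}

We reprove the main results of~\cite{PWZ}, each in a form at least as strong as the original.
\begin{itemize}
\item The kernel distance is distance-like and stable (Lemma~\ref{lem:like}). This is a routine consequence of the lift.
\item The estimate~\eqref{eq:old} holds with $5$ in place of $\sqrt{71}$, for an extra point given by a formula and computable in $O(dn^2)$ time (Theorem~\ref{thm:power}). The proof needs no net, median or spread. For the point used in~\cite{PWZ}, the constant is less than $3$ (Lemma~\ref{lem:general}).
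\item The isotopy and reconstruction theorems hold with the same range of radii, a weaker hypothesis, and isotopy in place of homotopy equivalence (Theorems~\ref{thm:iso} and~\ref{thm:recon}). The proofs use only calculus and the flow of a smooth vector field.
\item The weighted Rips filtration approximates the persistence diagram with logarithmic error $\ln5$, in place of $\ln(2\sqrt{71})$ (Corollary~\ref{cor:rips}).
\end{itemize}
No result of~\cite{PWZ} or~\cite{CCM} is assumed. The only outside theorems from computational topology are the nerve theorem and the stability of persistence diagrams, which enter in the last item, as they do in~\cite{PWZ}. We do not treat the further results of~\cite{PWZ} on varying $\sigma$, on Wasserstein distance, on coresets, or on the support of $\mu$.

\section{Distance-Like Properties of the Kernel Distance}
\label{sec:like}

\begin{lemma}\label{lem:like}
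The function $\dK_\mu$ satisfies \textup{(D1)}, \textup{(D2)} and \textup{(D3)}, and its square is smooth. Moreover $\|\dK_\mu-\dK_\nu\|_\infty\le D_K(\mu,\nu)$.
\end{lemma}

\begin{proof}
The last claim is the triangle inequality. So is (D1), because
\begin{equation}\label{eq:contract}
D_K(x,y)^2=2-2e^{-\|x-y\|^2/2}\le\|x-y\|^2 .
\end{equation}
The function $F(x)=\dK_\mu(x)^2=c_\mu^2-2\int\E\cos(\omega\cdot(x-p))\,d\mu(p)$ is smooth, since $\omega$ has all moments. Its second derivative along a unit vector $u$ is at most $2\,\E(\omega\cdot u)^2=2$, which is (D2). Finally $\kde_\mu$ is positive, and it tends to $0$ at infinity by dominated convergence. Hence $\dK_\mu<c_\mu$, and $\{\dK_\mu\le r\}$ is compact for every $r<c_\mu$, which is (D3).
\end{proof}

We will use (D2) in the form
\begin{equation}\label{eq:tangent}
F(x+h)\le F(x)+\nabla F(x)\cdot h+\|h\|^2\qquad\text{for all }x,h\in\R^d .
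\end{equation}

\section{Power Distance using One Mean-Shift Step}
\label{sec:power}

Let $P\subset\R^d$ consist of $n$ points. The \emph{mean shift} of a point $p$ is
\[
T(p)=\frac{\sum_{q\in P}K(p,q)\,q}{\sum_{q\in P}K(p,q)} .
\]

\begin{theorem}\label{thm:power}
Let $p$ maximize $\kde_{\mu_P}$ among the points of $P$. Put $\hat p=T(p)$ and $\hat P=P\cup\{\hat p\}$. Then for all $x\in\R^d$,
\[
\tfrac1{\sqrt2}\,\dK_{\mu_P}(x)\le\fK_{\hat P}(\mu_P,x)\le5\,\dK_{\mu_P}(x).
\]
The point $\hat p$ and all weights $\dK_{\mu_P}(q)$, $q\in\hat P$, can be computed in $O(dn^2)$ time.
\end{theorem}

Running times count arithmetic operations, square roots and exponentials. Some extra point is necessary: for $P=\{-t,t\}\subset\R$ with $t$ small, $\dK_{\mu_P}(0)=\|1-\cos t\omega\|_\HH=O(t^2)$, while $\fK_P(\mu_P,0)\ge D_K(t,0)=\Theta(t)$.

\subsection{Bounds for an Arbitrary Measure}

The first part of the next lemma is the lower bound of~\cite{PWZ}, with the same proof. The second part is not needed for Theorem~\ref{thm:power}. It covers the extra points considered in~\cite{PWZ}.

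\begin{lemma}\label{lem:general}
For any $\mu$, any finite nonempty $Q$ and any $x$, we have $\dK_\mu(x)\le\sqrt2\,\fK_Q(\mu,x)$. If some $z\in Q$ has $\dK_\mu(z)\le c\min\dK_\mu$, then also $\fK_Q(\mu,x)\le\sqrt{(1+c)^2+c^2}\;\dK_\mu(x)$.
\end{lemma}

\begin{proof}
For each $q\in Q$ we have $\dK_\mu(x)\le D_K(q,x)+\dK_\mu(q)\le\sqrt2\,\bigl(D_K(q,x)^2+\dK_\mu(q)^2\bigr)^{1/2}$. For the second part, $\dK_\mu(z)\le c\,\dK_\mu(x)$ and $D_K(z,x)\le\dK_\mu(z)+\dK_\mu(x)\le(1+c)\,\dK_\mu(x)$.
\end{proof}

An exact minimizer thus gives $\sqrt5$, and a $3/2$-approximate one gives $\sqrt{17/2}$. The corresponding constants in~\cite{PWZ} are $\sqrt{14}$ and $\sqrt{71}$.

\subsection{Bounds for a Point Set}

For the rest of this section write $\mu=\mu_P$, $\Phi=\Phi(\mu)$ and $\kde=\kde_\mu$. If $\mu$ is the Dirac mass at $x$, then mean shift sends every point exactly to $x$. Our key lemma says that this fact is stable in the kernel distance.

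\begin{lemma}\label{lem:shift}
For all $p,x\in\R^d$,
\[
\|T(p)-x\|\le\frac{\dK_\mu(x)}{\kde(p)\,K(p,x)} .
\]
\end{lemma}

\begin{proof}
Fix a unit vector $u$, put $s=u\cdot(p-x)$, and consider
\[
\psi=s\,\phi(p)+\partial_u\phi(p)=(s+i\,u\cdot\omega)\,e^{i\,\omega\cdot p}\in\HH .
\]
Its norm satisfies $\|\psi\|_\HH^2=s^2+1\le e^{\|p-x\|^2}=K(p,x)^{-2}$. The derivative of $K(p,q)$ with respect to $p$ along $u$ is $u\cdot(q-p)\,K(p,q)$, so
\[
\langle\psi,\phi(q)\rangle=u\cdot(q-x)\,K(p,q)\qquad\text{for all }q .
\]
This vanishes at $q=x$, and its average over $q\in P$ is $\kde(p)\;u\cdot(T(p)-x)$. By Cauchy--Schwarz,
\[
\kde(p)\;u\cdot(T(p)-x)=\langle\psi,\Phi-\phi(x)\rangle\le\frac{\dK_\mu(x)}{K(p,x)} .
\]
Now maximize over $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The lower bound is in Lemma~\ref{lem:general}. The running time is that of computing $K$ on all pairs of points. For the upper bound, fix $x$ and let $\delta=\dK_\mu(x)=\|\Phi-\phi(x)\|_\HH$. Since every $\phi(q)$ is a unit vector,
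\begin{equation}\label{eq:near}
|\kde(q)-K(q,x)|\le\delta\ \text{ for all }q\in\R^d,\qquad\text{and}\qquad\|\Phi\|_\HH^2\ge1-2\delta .
\end{equation}
Note also that $\|\Phi\|_\HH^2$ is the average of $\kde$ over $P$.

\emph{If $\delta>1/6$, a data point suffices.} Averaging over $P$ and using~\eqref{eq:near},
\[
\fK_{\hat P}(\mu,x)^2\le\frac1n\sum_{q\in P}\bigl(D_K(q,x)^2+\dK_\mu(q)^2\bigr)
=\bigl(2-2\,\kde(x)\bigr)+\bigl(1-\|\Phi\|_\HH^2\bigr)\le4\delta\le24\delta^2 .
\]

\emph{If $\delta\le1/6$, the point $\hat p$ suffices.} By the choice of $p$ and~\eqref{eq:near}, we have $\kde(p)\ge\|\Phi\|_\HH^2\ge2/3$, and then $K(p,x)\ge\kde(p)-\delta\ge1/2$. Lemma~\ref{lem:shift} and (D1) give
\begin{equation}\label{eq:small}
\|\hat p-x\|\le3\delta\qquad\text{and}\qquad\dK_\mu(\hat p)\le4\delta .
\end{equation}
By~\eqref{eq:contract}, $\fK_{\hat P}(\mu,x)^2\le(3\delta)^2+(4\delta)^2=(5\delta)^2$.
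\end{proof}

\subsection{Approximating the Minimizer}

Nothing below depends on this subsection. It shows that a point meeting the exact specification of~\cite{PWZ} (take $\tau=1/2$) can also be found with no dependence on $\beta_P$ or $\Lambda_P$.

\begin{corollary}\label{cor:min}
For fixed $d$ and any $\tau\in(0,1]$, a point $z$ with $\dK_\mu(z)\le(1+\tau)\min\dK_\mu$ can be found in $O(n^2/\tau^d)$ time.
\end{corollary}

\begin{proof}
Let $w=\dK_\mu(\hat p)$, and return $\hat p$ if $w=0$. Otherwise take a grid that comes within $\tau w/4$ of every point of the ball $B(\hat p,3w)$. For each $q\in P$, take a grid that comes within $\tau/6$ of every point of $B(q,\sqrt d)$. Return the best of these $O(n/\tau^d)$ points, at a cost of $O(n)$ each.

Let $x$ minimize $\dK_\mu$, with value $\delta$. By (D1) it is enough to find a grid point within $\tau\delta$ of $x$. If $\delta\le1/6$, then~\eqref{eq:small} gives $\|\hat p-x\|\le3w$ and $w/4\le\delta$, so the first grid contains one. Suppose $\delta>1/6$. Since $x$ maximizes $\kde$, the Laplacian $\frac1n\sum_{q\in P}(\|q-x\|^2-d)K(q,x)$ is at most $0$. So $x\in B(q,\sqrt d)$ for some $q\in P$, and the grid of that ball contains one.
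\end{proof}

\section{Reconstruction and Topological Estimation}

Write $(g)^r=\{x:g(x)\le r\}$. For $\alpha\in[0,1]$, a point $x$ is \emph{$\alpha$-critical} for $g$ if
\[
g(x+h)^2\le g(x)^2+2\alpha\|h\|\,g(x)+\|h\|^2\qquad\text{for all }h,
\]
and \emph{critical} if it is $0$-critical. For $g=\dK_\mu$, smoothness of $g^2$ and~\eqref{eq:tangent} show that $x$ is $\alpha$-critical exactly when
\begin{equation}\label{eq:crit}
\|\nabla(g^2)(x)\|\le2\alpha\,g(x).
\end{equation}
We call two sets \emph{isotopic} if a smooth isotopy of $\R^d$ carries one onto the other. Isotopic sets are homeomorphic, and so homotopy equivalent.

\subsection{Isotopic Reconstruction using $\dK_\mu$}

Both theorems of this subsection come from one classical lemma, which we prove by Moser's method~\cite{Moser}. Gradients are taken in $x$.

\begin{lemma}\label{lem:move}
Let $G_t(x)$ be smooth in $(x,t)\in\R^d\times\R$. Suppose that $Z=\{(x,t):0\le t\le1,\ G_t(x)=0\}$ is compact and that $\nabla G\ne0$ on $Z$. Then $\{G_0\le0\}$ and $\{G_1\le0\}$ are isotopic.
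\end{lemma}

\begin{proof}
Choose a smooth function $\chi(x,t)$ that equals $1$ near $Z$ and has compact support inside $\{\nabla G\ne0\}$. The time-dependent field $-\chi\,(\partial_tG)\,\nabla G/\|\nabla G\|^2$ is smooth and compactly supported, so its flow is an isotopy of $\R^d$. Along a trajectory, $G$ has derivative $(1-\chi)\,\partial_tG$, which vanishes near $Z$. The set of times in $[0,1]$ at which $G=0$ on the trajectory is therefore both open and closed. Hence the flow preserves the sign of $G$.
\end{proof}

\begin{theorem}[Isotopy]\label{thm:iso}
Let $0<r_1<r_2<c_\mu$. If $\dK_\mu$ has no critical point with value in $[r_1,r_2]$, then the sets $(\dK_\mu)^r$ for $r\in[r_1,r_2]$ are all isotopic.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:move} to $G_t=(\dK_\mu)^2-((1-t)r_1+tr)^2$. Compactness follows from (D3).
\end{proof}

The condition $r_2<c_\mu$ is the range restriction in (D3). The next proof adapts the idea, from~\cite{CCL,CCM}, that a critical point of one function forces a nearly critical point of any nearby function. We find that point by maximizing a penalized function, as in Ekeland's principle~\cite{Ekeland}. Excluding critical points only in a band of levels is also a known device; see for example~\cite{Turner}.

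\begin{theorem}[Reconstruction]\label{thm:recon}
Let $\eps>0$, $\alpha\in(0,1]$ and $0\le r_0<R\le c_\mu$. Suppose that $\|\dK_\mu-\dK_\nu\|_\infty\le\eps$ and that $\dK_\mu$ has no $\alpha$-critical point with value in $(r_0,R)$. Then $(\dK_\mu)^\eta$ and $(\dK_\nu)^r$ are isotopic whenever
\[
\eta\in(r_0,R),\qquad r\in[4\eps/\alpha^2,\;R-3\eps],\qquad r>r_0+\eps .
\]
\end{theorem}

\begin{proof}
Write $g=\dK_\mu$. By Theorem~\ref{thm:iso} we may assume $\eta=r$. For $t\in[0,1]$ the function $F_t=(1-t)g^2+t(\dK_\nu)^2$ satisfies~\eqref{eq:tangent}, and $|\sqrt{F_t}-g|\le\eps$. We apply Lemma~\ref{lem:move} to $G_t=F_t-r^2$. Its zero set lies in $(g)^{r+\eps}\times[0,1]$, and so is compact. It remains to rule out a pair $(x,t)$ with $F_t(x)=r^2$ and $\nabla F_t(x)=0$.

Given such a pair, let $B$ be the closed ball of radius $4\eps/\alpha$ around $x$. By~\eqref{eq:tangent}, on $B$ we have
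\[
F_t\le r^2+16\eps^2/\alpha^2\le r^2+4\eps r<(r+2\eps)^2,\qquad\text{and so}\qquad g<r+3\eps .
\]
Let $z$ maximize $g(y)-\alpha\|y-x\|$ over $y\in B$. This expression is at least $r-\eps$ at the center, and less than $(r+3\eps)-4\eps$ on the boundary. So $z$ is interior to $B$, and
\[
r_0<r-\eps\le g(z)<r+3\eps\le R .
\]
Maximality gives $g(z+h)\le g(z)+\alpha\|h\|$ for all small $h$. As $g(z)>0$, the function $g$ is smooth near $z$, and thus $\|\nabla g(z)\|\le\alpha$. By~\eqref{eq:crit} the point $z$ is $\alpha$-critical, a contradiction.
\end{proof}

\paragraph{The original statement.}
Theorem 4.2 of~\cite{PWZ} assumes $\reach_\alpha(\dK_\mu)\ge R$, which excludes $\alpha$-critical points with value in $(0,R)$. It concludes homotopy equivalence for $\eta\in(0,R)$ and $r\in[4\eps/\alpha^2,R-3\eps]$, provided $\eps\le R/(5+4/\alpha^2)$. This follows from the case $r_0=0$, without the last proviso. Indeed $r>\eps$ is automatic. So is $R\le c_\mu$: at infinity $\dK_\mu\to c_\mu$ and $\nabla\kde_\mu\to0$, so all distant points are $\alpha$-critical with values in $(0,c_\mu)$.

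There is a reason to allow $r_0>0$. A minimizer of $\dK_\mu$ is critical, and the minimum is positive unless $\mu$ is a Dirac mass. Outside that case, $r_0=0$ forces $R\le\min\dK_\mu$, and both sublevel sets are empty. With $r_0$ free, the theorem applies to every compact interval of regular values in $(0,c_\mu)$, for small enough $\alpha$ and $\eps$.

\subsection{Estimating the Persistence Diagram}

Let $\mu=\mu_P$, and let $\hat P$ be as in Theorem~\ref{thm:power}. For $q\in\hat P$ and $a>0$ put
\[
B_q(a)=\{x\in\R^d:D_K(q,x)^2+\dK_\mu(q)^2\le a^2\}.
\]
Each such set is empty, a closed Euclidean ball, or all of $\R^d$. Their union $U_a$ is the sublevel set of $\fK_{\hat P}(\mu,\cdot)$ at $a$. Their nerve is the weighted \v Cech complex $C_a$, and the \emph{weighted Rips complex} $R_a$ is the clique complex of the $1$-skeleton of $C_a$. Let $d_B^{\ln}$ be the bottleneck distance after taking logarithms of both coordinates. Homology has coefficients in a field. We use two standard theorems.
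\begin{itemize}
\item \emph{Nerve theorem}~\cite{BKRR}. A finite union of closed convex subsets of $\R^d$ has the same homology as its nerve, by isomorphisms that commute with enlarging the sets.
\item \emph{Stability}~\cite{CSGO}. Call a persistence module $q$-tame if its maps between distinct parameters have finite rank. If two $q$-tame modules are $\eps$-interleaved, then their diagrams are at bottleneck distance at most $\eps$.
\end{itemize}
The deduction follows the pattern of~\cite{BCOS,PWZ}.

\begin{corollary}\label{cor:rips}
$d_B^{\ln}\bigl(\Dgm(\dK_{\mu_P}),\Dgm(\{R_a\})\bigr)\le\ln5$.
\end{corollary}

\begin{proof}
Put $L_a=(\dK_\mu)^a$. The Rips module is $q$-tame because $\hat P$ is finite. For $a<b$, either $L_a=\R^d$, or $L_a$ is compact and a finite union of grid cubes lies between $L_a$ and $L_b$. So the module $H_*(L_a)$ is $q$-tame too.

Next, $C_a\subseteq R_a\subseteq C_{2a}$. To see the second inclusion, take a simplex of $R_a$, and let $v$ be its vertex with the smallest radius $\rho_v=(a^2-\dK_\mu(v)^2)^{1/2}$. Every vertex $q$ of the simplex has $D_K(q,v)\le\rho_q+\rho_v\le2\rho_q$, so $v\in B_q(2a)$.

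Theorem~\ref{thm:power} gives $L_a\subseteq U_{5a}$ and $U_{2a}\subseteq L_{2\sqrt2\,a}\subseteq L_{5a}$. We obtain maps
\begin{align*}
H_*(L_a)&\to H_*(U_{5a})\cong H_*(C_{5a})\to H_*(R_{5a}),\\
H_*(R_a)&\to H_*(C_{2a})\cong H_*(U_{2a})\to H_*(L_{5a}).
\end{align*}
All arrows are induced by inclusions, and the isomorphisms are natural. So these maps form an $(\ln5)$-interleaving in the parameter $\ln a$, and stability applies.
\end{proof}

By Lemma~\ref{lem:general}, the same proof applies to the set $P\cup\{\hat p_+\}$ of~\cite{PWZ}.

\section{Discussion}

The two arguments use different features of the Gaussian. Reconstruction needs only smoothness, properness and~\eqref{eq:tangent}. Lemma~\ref{lem:shift} needs the function $q\mapsto u\cdot(q-x)K(p,q)$ to be represented by a vector of controlled norm in $\HH$. We leave two questions.
\begin{itemize}
\item What is the best constant in Theorem~\ref{thm:power} for a point computable in $O(dn^2)$ time? We chose the threshold $1/6$ to keep the arithmetic short.
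\item Is there an equally explicit extra point for the Laplace kernel, whose lift is not differentiable?
\end{itemize}

\end{document}
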